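\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{remark}[equation]{Remark}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathfrak{g}}
\newcommand{\Ca}{\mathfrak{h}}
\newcommand{\Bo}{\mathfrak{b}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\SR}{\mathsf{R}}
\newcommand{\SF}{\mathsf{S}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\WW}{\mathsf{W}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Irreducibility of generalized loop modules]{A Short Proof of the
Irreducibility of\\ Generalized Loop Modules}
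\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bekkert, Benkart, Futorny and Kashuba showed that parabolic induction takes
an irreducible $\Z$-graded diagonal module of nonzero level for the
Heisenberg subalgebra of an affine Lie algebra to an irreducible module. We
deduce this theorem from Schur's lemma and the computation of one
Poincar\'e--Birkhoff--Witt coefficient. The argument needs no classification
of Heisenberg modules and no induction on height. It applies to every
inducing module of nonzero level, and shows that all submodules of the
induced module are themselves induced.
\end{abstract}

\maketitle

\section{Introduction}

An affine Lie algebra $\G$ has parabolic subalgebras whose Levi factors are
infinite-dimensional. In the basic example the Levi factor is $\Ca+\LL$, where
$\Ca$ is the Cartan subalgebra and $\LL$ is the Heisenberg subalgebra spanned
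by the imaginary root spaces and the central element $c$. A module $\VV$ for
$\Ca+\LL$ then induces a $\G$-module $\MM(\VV)$. Verma modules for $\LL$ lead
in this way to the imaginary Verma modules (\cite{JK}, \cite{F}), which are
irreducible precisely when the \emph{level}, the scalar by which $c$ acts, is
nonzero.

Bekkert, Benkart, Futorny and Kashuba considered the \emph{generalized loop
modules}, for which $\VV$ is an irreducible $\Z$-graded diagonal $\LL$-module
of nonzero level. Their main result \cite[Thm.~5.6]{BBFK} is that these
modules are irreducible. The proof is an induction on the height of a weight
vector. It uses a monomial basis of $\VV$, which comes from the classification
of admissible weight modules over the Weyl algebra of infinite rank.

Later work removed hypotheses on $\VV$. Futorny and Kashuba \cite{FK} treated
graded modules satisfying a surjectivity condition. Guerrini, Kashuba,
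Morales, de Oliveira and Santos \cite[Thm.~3.3]{GKMOS} treated all irreducible
weight modules of nonzero level for $\Ca+\LL$, and theirs is the work closest
to this note. Their key lemma \cite[Lem.~3.4]{GKMOS} excludes certain linear
relations in $\VV$. It is proved by induction on the number of terms, through
an elimination in a system of equations with operator coefficients. Both
papers then follow the height induction of \cite{BBFK}. Induction from
Whittaker modules, which need not be weight modules, has been studied
separately in \cite{Ch}, \cite{CF} and \cite{FT}.

Our aim is to give a proof without the classification, the elimination, or
either induction. It rests on two observations. First, a fixed element of
$\LL$ commutes with all imaginary root vectors of large degree. The solutions
of the linear relations just mentioned therefore form an $\LL$-module, and
Schur's lemma turns a relation with many terms into a relation with one.
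Second, let a root vector of large degree act on a vector of $\MM(\VV)$. For a
suitable order on the root vectors, the result is already a combination of
ordered monomials, and one of its coefficients gives such a relation, whatever
the height of the vector.

Several ingredients are taken from earlier work. Root vectors of large degree
are used in \cite[Lem.~5.3]{BBFK}, where the method is attributed to Futorny.
Producing $c$ from two relations in opposite degrees is the starting point of
\cite[Lem.~2]{FK} and \cite[Lem.~3.4]{GKMOS}, and our
Proposition~\ref{prop-relation} is an ungraded version of the latter lemma.
Explicit formulas for commuting a root vector past a monomial, in the
untwisted case, are in \cite[\S3]{FT}. Our use of Schur's lemma is the
familiar one from the proof of the Jacobson density theorem.

\emph{The proof is the same for untwisted and twisted algebras, including type
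$\mathsf{A}_{2\ell}^{(2)}$.}

The paper is arranged as follows. Section~\ref{sec-prelim} lists the standard
facts that we assume. Section~\ref{sec-Heis} deals with linear relations in
$\LL$-modules. In Section~\ref{sec-loop} we prove the main result,
Theorem~\ref{thm-main}, which says that $\MM(\VV)$ is irreducible for every
irreducible $(\Ca+\LL)$-module $\VV$ of nonzero level. The theorem of
\cite{BBFK} is contained in Corollary~\ref{cor-BBFK}.

\section{Preliminaries}\label{sec-prelim}

Let $\G$ be a complex affine Lie algebra of type $\mathsf{X}_N^{(r)}$, with
Cartan subalgebra $\Ca$, canonical central element $c$, indivisible positive
imaginary root $\delta$, and normalized invariant form $(\cdot\,|\,\cdot)$.
Let $\dot\Delta=\dot\Delta_+\cup\dot\Delta_-$ be the underlying finite root
system. We use the following facts from \cite[Chs.~2, 3, 5--8]{K}.

\begin{itemize}
\item[(A)] The imaginary roots are the $n\delta$ with $n\in\Z\setminus\{0\}$.
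Each real root has the form $\alpha+n\delta$ with
$\alpha\in\dot\Delta\cup\frac12\dot\Delta$ and $n\in\frac12\Z$. (Halves occur
only in type $\mathsf{A}_{2\ell}^{(2)}$.) If $\gamma$ is a real root, then
$\dim\G_\gamma=1$, and $\gamma+s\delta$ is a real root for all $s\in r\Z$.

\item[(B)] For each root $\beta$, the form pairs $\G_\beta$ and $\G_{-\beta}$
nondegenerately. The space $\LL=\C c\oplus\bigoplus_{n\neq0}\G_{n\delta}$ is a
Heisenberg algebra, with
\begin{equation}\label{eq-heis}
[u,u']=m\,\delta_{m,-n}\,(u\,|\,u')\,c
\qquad (u\in\G_{m\delta},\ u'\in\G_{n\delta},\ m,n\neq0).
\end{equation}

\item[(C)] For a real root $\gamma$, the spaces $\G_{\pm\gamma}$ generate a
copy of $\mathfrak{sl}_2$, under which $\G$ is a sum of finite-dimensional
modules. The coroot $\gamma^\vee$ satisfies $\gamma(\gamma^\vee)=2$ and
$\delta(\gamma^\vee)=0$.
\end{itemize}

Let $x$ be a root vector with root $\alpha+n\delta$, where $\alpha=0$ is
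allowed. The \emph{degree} of $x$ is $\deg x=n$, and its \emph{height} is the
sum of the coefficients of $\alpha$ in the simple roots of $\dot\Delta$. Each
of these defines a $\frac12\Z$-grading of $\G$, with $\Ca$ in the zero
component. Let $\SR$ be the set of roots of positive height, and put
$\G_{\pm\SR}=\bigoplus_{\beta\in\SR}\G_{\pm\beta}$. The parts of $\G$ of
negative, zero and positive height are the three subalgebras in
\begin{equation}\label{eq-triang}
\G=\G_{-\SR}\oplus(\Ca+\LL)\oplus\G_{\SR}.
\end{equation}
We write $\pi$ for the projection onto the middle one.

Throughout, \emph{for almost all $x$} means: for all root vectors
$x\in\G_\SR$ with $|\deg x|$ sufficiently large. For fixed $y\in\G_{-\SR}$, the
degrees occurring in $\pi[x,y]$ differ from $\deg x$ by a bounded amount. So
by \eqref{eq-heis}, for fixed $y\in\G_{-\SR}$ and $u\in\LL$,
\begin{equation}\label{eq-commute}
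\pi[x,y]\in\LL\quad\text{and}\quad\big[u,\pi[x,y]\big]=0
\qquad\text{for almost all }x.
\end{equation}

Finally, we recall Dixmier's form of Schur's lemma \cite{D}: \emph{if $\WW$ is
an irreducible $\LL$-module, then $\End_\LL(\WW)=\C$.} Indeed, for
$0\neq w\in\WW$, evaluation at $w$ embeds the division algebra $\End_\LL(\WW)$
in $\WW=\UU(\LL)w$, which has countable dimension. A nonscalar endomorphism
$\theta$ would be transcendental over $\C$, and the uncountably many elements
$(\theta-\xi)^{-1}$, $\xi\in\C$, would be linearly independent.

\section{Modules for the Heisenberg subalgebra}\label{sec-Heis}

The modules in this section are not assumed to be graded. We begin with
relations having a single term.

\begin{lemma}\label{lem-one}
Let $0\neq y\in\G_{-\SR}$, and let $w$ be a vector in an $\LL$-module. If
$\pi[x,y]\,w=0$ for almost all $x$, then $cw=0$.
\end{lemma}

\begin{proof}
Among the nonzero root components of $y$, let $f\in\G_{-\gamma}$ be one of
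largest degree. Take a large positive $s\in r\Z$ and nonzero vectors
$x_\pm\in\G_{\gamma\pm s\delta}\subset\G_\SR$, so that both $\pi[x_\pm,y]$
annihilate $w$. A component of $y$ other than $f$ contributes to
$\pi[x_\pm,y]$ only if its root is $-\gamma-n\delta$ for an integer $n$, and
then $n>0$ by the choice of $f$. As $s$ is large,
\[
\pi[x_\pm,y]\in[x_\pm,f]+\sum_{0<n<s}\G_{(\pm s-n)\delta},
\qquad [x_\pm,f]\in\G_{\pm s\delta}.
\]
In these two elements, only the two leading terms have degrees adding up to
zero. Hence \eqref{eq-heis} and the invariance of the form give
\[
\big[\pi[x_+,y],\,\pi[x_-,y]\big]
=s\,\big([x_+,f]\,\big|\,[x_-,f]\big)\,c
=-s\,\big(x_+\,\big|\,(\ad f)^2x_-\big)\,c.
\]
The vector $x_-$ has weight $2$ for the copy of $\mathfrak{sl}_2$ in (C), so
$(\ad f)^2x_-\neq0$. Thus $(\ad f)^2x_-$ spans $\G_{-\gamma-s\delta}$, and its
pairing with $x_+$ is nonzero by (B). So a nonzero multiple of $c$ annihilates
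$w$.
\end{proof}

\begin{proposition}\label{prop-relation}
Let $\VV$ be an $\LL$-module on which $c$ acts by a scalar $a\neq0$, and let
$y_1,\dots,y_k\in\G_{-\SR}$ be linearly independent. If $v_1,\dots,v_k\in\VV$
satisfy
\begin{equation}\label{eq-relation}
\sum_{i=1}^k\pi[x,y_i]\,v_i=0\qquad\text{for almost all }x,
\end{equation}
then $v_1=\dots=v_k=0$.
\end{proposition}

\begin{proof}
Suppose not. The submodule generated by the $v_i$ is nonzero and finitely
generated, so it has an irreducible quotient $\WW$. Let
$\SF\subseteq\WW^{\oplus k}$ be the space of all $k$-tuples satisfying
\eqref{eq-relation}, where the bound on $|\deg x|$ may depend on the tuple.
The images of the $v_i$ generate $\WW$, so they form a nonzero element of
$\SF$. By \eqref{eq-commute}, $\SF$ is an $\LL$-submodule.

A nonzero submodule of $\WW^{\oplus k}$ contains a copy of $\WW$. By Schur's
lemma, this copy is $\{(\xi_1w,\dots,\xi_kw)\mid w\in\WW\}$ for some scalars
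$\xi_i$, not all zero. Put $y=\sum_i\xi_iy_i\neq0$, and fix $0\neq w\in\WW$.
The relation for the tuple $(\xi_1w,\dots,\xi_kw)$ says that $\pi[x,y]\,w=0$
for almost all $x$. Lemma~\ref{lem-one} gives $aw=0$, a contradiction.
\end{proof}

\section{Generalized loop modules}\label{sec-loop}

Let $\VV$ be any module for $\Ca+\LL$. We regard it as a module for the
parabolic subalgebra $\PP=(\Ca+\LL)\oplus\G_\SR$ with $\G_\SR\VV=0$, and set
\[
\MM(\VV)=\UU(\G)\otimes_{\UU(\PP)}\VV.
\]
By the Poincar\'e--Birkhoff--Witt theorem,
$\MM(\VV)=\UU(\G_{-\SR})\otimes_\C\VV$. So once an ordered basis of
$\G_{-\SR}$ is chosen, each vector of $\MM(\VV)$ is uniquely a sum of ordered
monomials with coefficients in $\VV$. We identify $\VV$ with $1\otimes\VV$.

\subsection{Irreducibility of generalized loop modules}

For $x,z_1,\dots,z_m\in\G$, repeated use of $uz=zu+[u,z]$ gives the identity
\begin{equation}\label{eq-move}
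x\,z_1\cdots z_m=\sum_{I\subseteq\{1,\dots,m\}}
\Big(\prod_{j\notin I}z_j\Big)\,x_I
\end{equation}
in $\UU(\G)$. Here the product is taken in increasing order of $j$,
$x_\emptyset=x$, and $x_I=[\cdots[[x,z_{i_1}],z_{i_2}],\dots,z_{i_l}]$ for
$I=\{i_1<\dots<i_l\}$.

\begin{lemma}\label{lem-invariants}
Assume that $c$ acts on $\VV$ by a nonzero scalar. If $w\in\MM(\VV)$ and
$\G_\SR w=0$, then $w\in\VV$.
\end{lemma}

\begin{proof}
There are linearly independent root vectors $y_1,\dots,y_k\in\G_{-\SR}$ such
that $w$ is a finite sum
\[
w=\sum_{\bar p\in\Z_{\geq0}^k}y^{\bar p}\otimes v_{\bar p},
\qquad y^{\bar p}=y_1^{p_1}\cdots y_k^{p_k},\quad v_{\bar p}\in\VV.
\]
Extend $y_1,\dots,y_k$ to an ordered basis of $\G_{-\SR}$ consisting of root
vectors, \emph{placing the new vectors last}. Suppose that $w\notin\VV$, and
let $t\geq1$ be the largest length $|\bar p|=p_1+\dots+p_k$ with
$v_{\bar p}\neq0$.

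Fix $\bar q\in\Z_{\geq0}^k$ with $|\bar q|=t-1$, and let $\zeta_i\in\Z^k$ be
the $i$th unit vector. We claim that for almost all $x$ the coefficient of
$y^{\bar q}$ in $xw$ is
\begin{equation}\label{eq-coeff}
\sum_{i=1}^k(q_i+1)\,\pi[x,y_i]\,v_{\bar q+\zeta_i}.
\end{equation}
Write each monomial $y^{\bar p}$ occurring in $w$ as $z_1\cdots z_m$, with
$z_j\in\{y_1,\dots,y_k\}$ and $m\leq t$. By \eqref{eq-move}, $xw$ is the sum
of the terms $\big(\prod_{j\notin I}z_j\big)x_I\otimes v_{\bar p}$, and each
$\prod_{j\notin I}z_j$ is an ordered monomial in $y_1,\dots,y_k$. A nonzero
$x_I$ is homogeneous for the height, so it lies in one of the summands of
\eqref{eq-triang}.

\begin{itemize}
\item If $x_I\in\G_\SR$, the term is zero. This includes the case
$I=\emptyset$.

\item Let $x_I\in\G_{-\SR}$. As $\deg x_I-\deg x$ is bounded independently of
$x$, for almost all $x$ the root vector $x_I$ is a multiple of a new basis
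vector. Then $\big(\prod_{j\notin I}z_j\big)x_I$ is a multiple of an ordered
monomial ending in that vector, so it contributes nothing to the coefficient
of $y^{\bar q}$.

\item If $x_I\in\Ca+\LL$, the term is
$\prod_{j\notin I}z_j\otimes x_Iv_{\bar p}$. Its monomial has length $m-|I|$,
where $m\leq t$ and $|I|\geq1$. So this monomial equals $y^{\bar q}$ exactly
when $\bar p=\bar q+\zeta_i$ for some $i$ and $I$ consists of one of the
$q_i+1$ positions occupied by $y_i$. In that case $x_I=[x,y_i]$.
\end{itemize}

Since $\pi[x,y_i]$ equals $[x,y_i]$ when $[x,y_i]\in\Ca+\LL$ and is zero
otherwise, the claim follows.

Now $xw=0$, so \eqref{eq-coeff} vanishes for almost all $x$.
Proposition~\ref{prop-relation} gives $v_{\bar q+\zeta_i}=0$ for all $i$. As
$\bar q$ was arbitrary, $v_{\bar p}=0$ whenever $|\bar p|=t$. This contradicts
the choice of $t$.
\end{proof}

\begin{theorem}\label{thm-main}
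Let $\VV$ be an $(\Ca+\LL)$-module on which $c$ acts by a nonzero scalar. Then
$\NN\cap\VV\neq0$ for every nonzero $\G$-submodule $\NN$ of $\MM(\VV)$. If
$\VV$ is irreducible, then so is $\MM(\VV)$.
\end{theorem}

\begin{proof}
Grade $\MM(\VV)$ by height, with $\VV$ in height $0$. No positive heights
occur, and each root vector in $\G_\SR$ raises the height by at least
$\frac12$. So for $0\neq w\in\NN$ there is a largest $n\geq0$ with
$(\G_\SR)^nw\neq0$. This subspace of $\NN$ is annihilated by $\G_\SR$, and it
lies in $\VV$ by Lemma~\ref{lem-invariants}. Thus $\NN\cap\VV$ is a nonzero
$(\Ca+\LL)$-submodule of $\VV$. If $\VV$ is irreducible, then $\NN$ contains
$\VV$, which generates $\MM(\VV)$.
\end{proof}

We now specialize to the setting of \cite{BBFK}. Let
$\VV=\bigoplus_{n\in\Z}\VV_n$ be a $\Z$-graded $\LL$-module of level $a$, so
that $\G_{m\delta}\VV_n\subseteq\VV_{m+n}$, and let $\lambda\in\Ca^*$ satisfy
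$\lambda(c)=a$. Letting $\Ca$ act on $\VV_n$ by $\lambda+n\delta$ makes $\VV$
an $(\Ca+\LL)$-module. The induced module is denoted by $\MM(\lambda,\VV)$.

\begin{corollary}\label{cor-BBFK}
Let $\lambda\in\Ca^*$ with $\lambda(c)=a\neq0$, and let $\VV$ be an
irreducible $\Z$-graded $\LL$-module of level $a$, diagonal or not. Then the
$\G$-module $\MM(\lambda,\VV)$ is irreducible.
\end{corollary}

\begin{proof}
The weights $\lambda+n\delta$ are distinct, so the $(\Ca+\LL)$-submodules of
$\VV$ are its graded $\LL$-submodules. Hence $\VV$ is irreducible over
$\Ca+\LL$, whether its irreducibility over $\LL$ is meant in the graded or the
ungraded sense. Now apply Theorem~\ref{thm-main}.
\end{proof}

For reducible $\VV$ the theorem determines all submodules.

\begin{corollary}\label{cor-submodules}
Let $\VV$ be as in Theorem~\ref{thm-main}. Then $\WW\mapsto\MM(\WW)$ is a
bijection from the $(\Ca+\LL)$-submodules of $\VV$ to the $\G$-submodules of
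$\MM(\VV)$, with inverse $\NN\mapsto\NN\cap\VV$.
\end{corollary}

\begin{proof}
Since $\MM(\WW)=\UU(\G_{-\SR})\otimes\WW$, we have $\MM(\WW)\cap\VV=\WW$ and
$\MM(\VV)/\MM(\WW)=\MM(\VV/\WW)$. Given $\NN$, put $\WW=\NN\cap\VV$. Then
$\MM(\WW)\subseteq\NN$, and the submodule $\NN/\MM(\WW)$ of $\MM(\VV/\WW)$
meets $\VV/\WW$ in zero. It is therefore zero by Theorem~\ref{thm-main}.
\end{proof}

\begin{remark}
{\rm The action of $\Ca$ on $\VV$ in Theorem~\ref{thm-main} need not be
diagonalizable. So the theorem also covers the $\G$-modules induced from
irreducible Whittaker modules of nonzero level for $\Ca+\LL$, such as those in
\cite[Thm.~A]{FT}.}
\end{remark}

\subsection{$\varphi$-imaginary Verma modules}

Let $\LL=\LL^-\oplus\C c\oplus\LL^+$, where $\LL^\pm$ are abelian subalgebras
spanned by root vectors. Put $\Bo=\Ca\oplus\LL^+\oplus\G_\SR$. For
$\lambda\in\Ca^*$, let $\C_\lambda$ be the one-dimensional $\Bo$-module on
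which $\Ca$ acts by $\lambda$ and $\LL^+\oplus\G_\SR$ acts by zero. For
example, a function $\varphi$ from the positive integers to $\{\pm1\}$ gives
$\LL^\pm=\bigoplus_{n>0}\G_{\pm\varphi(n)n\delta}$, and the module induced
from $\C_\lambda$ is then the $\varphi$-imaginary Verma module of \cite{BBFK}.
The $\tilde\varphi$-imaginary Verma modules of that paper are also of this
form.

\begin{corollary}
The module $\UU(\G)\otimes_{\UU(\Bo)}\C_\lambda$ is irreducible if and only if
$\lambda(c)\neq0$.
\end{corollary}

\begin{proof}
By transitivity of induction, this module is $\MM(\VV)$ for
$\VV=\UU(\Ca+\LL)\otimes_{\UU(\Ca\oplus\LL^+)}\C_\lambda$. By (B), there are
bases $\{e_i\}$ of $\LL^+$ and $\{f_i\}$ of $\LL^-$, consisting of root
vectors, with $[e_i,f_j]=\delta_{i,j}c$. Then $\VV=\C[f_1,f_2,\dots]$, where
$f_i$ acts by multiplication and $e_i$ acts by
$\lambda(c)\,\partial/\partial f_i$. If $\lambda(c)\neq0$, then $\VV$ is
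irreducible and Theorem~\ref{thm-main} applies. If $\lambda(c)=0$, the
polynomials without constant term form a submodule $\WW$, and $\MM(\WW)$ is a
nonzero proper submodule of $\MM(\VV)$.
\end{proof}

\end{document}
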